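\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}

\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}

\title[Order determines smooth structures and function algebras]{The pointwise order determines smooth structures and function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kaplansky, the ordered set $C(X)$ determines the compact Hausdorff space $X$. The known nonlinear extensions of this theorem to differentiable functions recover only the topology of the underlying manifold. We show that the order also determines the differentiable structure. If $C^p(X)$ and $C^q(Y)$ are isomorphic as ordered sets, then $p=q$, and the associated homeomorphism is a $C^p$ diffeomorphism when the manifolds are finite dimensional or $p=\infty$. In the remaining cases it is a $C^{p-1}$ diffeomorphism and need not be $p$ times differentiable. This solves two problems of Leung and Tang. We then prove a general theorem: between unital Banach algebras of bounded continuous functions on first countable spaces that are closed under inversion and satisfy a Fatou condition, every order isomorphism is an algebra isomorphism followed by a superposition operator. It applies to H\"older, Sobolev, Royden and Fourier algebras.
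\end{abstract}

\maketitle

\section{Introduction}

How much of a space can be recovered from a single structure carried by the functions on it? For a compact Hausdorff space $X$, the theorems of Banach and Stone, of Gelfand and Kolmogorov, and of Kaplansky \cite{K} recover the topology from the norm, the product and the order of $C(X)$; see the survey \cite{GaJ}. In a smaller algebra of functions the product remembers more than the topology. The algebra of smooth functions determines a differentiable structure, and the Royden algebra determines a quasiconformal structure. The purpose of this paper is to show that the order remembers just as much.

A bijection $T$ between two sets of real functions is an {\em order isomorphism} if $f\le g$ is equivalent to $Tf\le Tg$. Leung and Li \cite{LL} showed for a wide class of function spaces that every {\em linear} order isomorphism has the form $Tf=T1\cdot f\circ h^{-1}$, with $h$ a homeomorphism. If the spaces are algebras closed under inversion, division by $T1$ then produces an algebra isomorphism. Kaplansky's theorem, however, does not require linearity. Nonlinear order isomorphisms were studied by F.~and J.~Cabello S\'anchez \cite{C,CC1,CC2,CC3} and, in a general framework, by Leung and Tang \cite{LT}. For many spaces, including spaces of differentiable functions, these authors obtain a representation
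\begin{equation}\label{rep}
Tf(y)=\Phi\bigl(y,f(h^{-1}(y))\bigr).
\end{equation}
Now there is no weight to divide by, and it is conceivable that the irregularity of $\Phi$ makes up for that of $h$. For Lipschitz and uniformly continuous functions, the regularity of $h$ was established by metric arguments \cite{CC2,CC3,LT}. For differentiable functions it was left open. Leung and Tang end the introduction of \cite{LT} with the following two problems, in which $X$ and $Y$ are open sets in Banach spaces with suitable bump functions.
\begin{itemize}
\item[(I)] If $T:C^p(X)\to C^p(Y)$ is an order isomorphism, is $h$ differentiable? Is it of class $C^p$? They note that this is unknown even for $C^1(\R)$.
\item[(II)] Can $C^p(X)$ and $C^q(Y)$ be order isomorphic when $p\ne q$?
\end{itemize}

After constructing $h$ in \S\ref{sec2}, we solve both problems in \S\ref{sec3}. Theorem \ref{smooth} shows that $p=q$ and that composition with $h$ is an algebra isomorphism. Consequently $h$ is a $C^p$ diffeomorphism if the manifolds are finite dimensional or $p=\infty$; real analytic manifolds are included. Thus, for instance, the ordered set $C^\infty(X)$ distinguishes an exotic sphere from the standard one. In all other cases $h$ is a $C^{p-1}$ diffeomorphism, and on every infinite dimensional space with a $C^p$ bump function there is an example in which $h$ is not $p$ times differentiable.

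In \S\ref{sec4} we prove a general result of the same kind. Theorem \ref{banach} concerns unital Banach algebras of bounded continuous functions on first countable spaces that are closed under inversion and are defined by lower semicontinuous seminorms. It states that every order isomorphism between two such algebras is an algebra isomorphism followed by a superposition operator. In particular, two of them are isomorphic as ordered sets if and only if they are isomorphic as algebras. The algebras need not be lattices or contain bump functions. The closest general results that we know deduce a linear order isomorphism from a nonlinear one for Banach lattices order isomorphic to $C(K)$ \cite{LT2} and for complete order unit spaces \cite{W}. Those spaces are complete in the uniform norm, whereas the difficulty here is to recover a norm that is stronger than the uniform norm. Applications, and examples that mark the limits of the two theorems, are given in \S\ref{sec5}.

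Both proofs rest on the formula
\[
u\circ h^{-1}=\frac{\iint T(a+bu)\,\partial_b\rho(a,b)\,da\,db}{\iint T(a+bu)\,\partial_a\rho(a,b)\,da\,db},
\]
where $\rho$ is a test function. It takes the place of $u\circ h^{-1}=Tu/T1$. The work consists in choosing $\rho$ so that both integrals lie in the target algebra and the denominator does not vanish at a given point. Regularizing a nonlinear function by convolution is a device familiar from the theory of operating functions \cite{dLK}. We also use the Baire category theorem, which was applied to nonlinear maps of Lipschitz spaces in \cite{CC2,FL}.

All functions are real-valued, and a real number also denotes the corresponding constant function. Order isomorphisms are never assumed to be linear or continuous.

\section{The associated homeomorphism}\label{sec2}

Let $p\in\{1,2,\dots,\infty,\omega\}$, where $C^\omega$ means real analytic and $\infty<\omega$. By a {\em $C^p$ manifold} we mean a nonempty metrizable manifold of class $C^p$, without boundary, modelled on a nonzero Banach space $E$. If $p\le\infty$, we require that $E$ supports a $C^p$ bump function, that is, a nonzero $C^p$ function with bounded support. If $p=\omega$, we require that $E$ is finite dimensional. Derivatives are Fr\'echet derivatives, and the subscript $b$ selects the bounded functions in a function space.

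If $p\le\infty$, every neighborhood of a point $x\in X$ contains the support of a $C^p$ function with values in $[0,1]$ that equals $1$ near $x$. So every $C^p$ germ is the germ of a function in $C^p_b(X)$. If $p=\omega$, each component of $X$ is a closed analytic submanifold of a Euclidean space \cite{G}. Hence every point has a chart whose coordinates extend to functions in $C^\omega_b(X)$, and by Whitney's approximation theorem \cite{Wh} every continuous function on $X$ is a uniform limit of analytic functions.

In this section we treat two cases together.
\begin{itemize}
\item[(C)] $X$ is compact Hausdorff, and $A(X)$ is a subalgebra of $C(X)$ that contains the constants and separates points.
\item[(M)] $X$ is a $C^p$ manifold, and $A(X)$ is $C^p(X)$ or $C^p_b(X)$.
\end{itemize}
In case (M), the word ``net'' is to be read as ``sequence''.

\begin{lem}\label{basic}
In either case, $A(X)$ has the following properties.
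\begin{enumerate}
\item If $f,g\in A(X)$ and $\ep>0$, there is $k\in A(X)$ with $f\vee g\le k\le (f\vee g)+\ep$.
\item If $U$ is a neighborhood of $x$, there is $e\in A(X)$ with $e\le1$, $e(x)>0$, and $e\le0$ outside $U$.
\item If two nets in $X$ do not converge to a common point, there is $e\in A(X)$ such that $e\le-1$ frequently along the first and $e\ge1$ frequently along the second.
\end{enumerate}
\end{lem}

\begin{proof}
In case (C), parts (a) and (b) follow from the Stone--Weierstrass theorem. In case (M), take $k=\frac12\bigl(f+g+\sqrt{(f-g)^2+\ep^2}\bigr)$ for (a), and use the facts recalled above for (b).

If both nets in (c) lie in a compact set, then some cluster point of the first differs from some cluster point of the second, and it suffices to separate these two points. Otherwise we are in case (M), and one of the sequences, say the first, has among its terms an infinite closed discrete set $P$. Choose a discrete family of open neighborhoods $U_z$, $z\in P$, and split $P$ into two infinite sets. For one of these sets, say $P'$, the second sequence is frequently outside $\bigcup_{z\in P'}U_z$. Put $e=1-2\sum_{z\in P'}e_z$, where $e_z$ is a $C^p$ function supported in $U_z$ with $0\le e_z\le1=e_z(z)$. If $p=\omega$, use continuous $e_z$ and approximate $2e$ to within $1$ by an analytic function.
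\end{proof}

For spaces with enough bump functions, results like the next one are contained in \cite{K,C,CC1,LT}. We give a direct proof of the form that we need.

\begin{prop}\label{homeo}
Suppose that $A(X)$ and $A(Y)$ are both of type {\rm(C)} or both of type {\rm(M)}, and let $T:A(X)\to A(Y)$ be an order isomorphism. There is a unique homeomorphism $h:X\to Y$ such that, whenever $y=h(x)$,
\begin{equation}\label{assoc}
\bigl(f(x)-g(x)\bigr)\bigl(Tf(y)-Tg(y)\bigr)\ge0\quad\text{for all }f,g\in A(X).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{basic}(a), the pointwise inequality $k\le f\vee g$ holds if and only if $k$ lies below every common upper bound of $f$ and $g$ in $A(X)$. Thus $T$ preserves this relation. Likewise it preserves the relation $f\wedge g\le k$.

Let $x\in X$ and $t\in\R$. Say that a net $(y_\al)$ in $Y$ {\em follows} $(x,t)$ if, whenever $f(x)<t<g(x)$, we have $Tf(y_\al)\le Tg(y_\al)$ eventually. Such a net exists. Indeed, given a neighborhood $U$ of $x$ and $\ep>0$, take $e$ from Lemma \ref{basic}(b) and put $k=t+\ep e$. Since $k\not\le t$, there is $y=y_{U,\ep}$ with $Tt(y)<Tk(y)$. If $f<t$ and $g>t+\ep$ on $U$, then $f\wedge k\le t$ and $k\le g\vee t$. Therefore
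\[Tf(y)\le Tt(y)<Tk(y)\le Tg(y).\]
Letting $U$ shrink to $x$ and $\ep\to0$ gives the required net.

Suppose that two nets follow $(x,t)$ and $(x,t')$ respectively, where $t<t'$. We claim that they converge to a common point. If not, take $e\in A(Y)$ from Lemma \ref{basic}(c), and put
\[g_1=T(t-1),\qquad g_2=T(t'+1),\qquad f=T^{-1}\bigl(e\,(1+g_1^2+g_2^2)\bigr).\]
Then $Tf<g_1$ frequently along the first net, so $f(x)\le t$. Also $Tf>g_2$ frequently along the second, so $f(x)\ge t'$. This contradiction proves the claim.

It follows that all nets that follow $(x,t)$, for any $t$, converge to one point $h(x)$. Passing to the limit gives \eqref{assoc} for $y=h(x)$. Conversely, if $x$ and $y$ satisfy \eqref{assoc}, then the constant net $y$ follows $(x,0)$, so $y=h(x)$. Since \eqref{assoc} is symmetric in $T$ and $T^{-1}$, the map obtained from $T^{-1}$ is inverse to $h$. Finally, if $x_\al\to x$, then $(h(x_\al))$ follows $(x,0)$ by \eqref{assoc}, and so converges to $h(x)$. Thus $h$ is continuous, and by symmetry so is $h^{-1}$.
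\end{proof}

We call $h$ the {\em associated homeomorphism}. A function $\Phi:Y\times\R\to\R$ will be called {\em admissible} if it is continuous and each $\Phi(y,\cdot)$ is an increasing homeomorphism of $\R$.

\medskip
\noindent{\bf Remark.} Suppose that for all $y=h(x)$ in a subset $Y_0$ of $Y$ and all $f,g\in A(X)$,
\begin{equation}\label{equal}
f(x)=g(x)\iff Tf(y)=Tg(y).
\end{equation}
Then \eqref{rep} holds on $Y_0$ with $\Phi(y,t)=Tt(y)$, and $\Phi$ is admissible on $Y_0\times\R$. Indeed, $\Phi(y,\cdot)$ is strictly increasing, and it is onto because $T$ is onto. A separately continuous function that is monotone in its real variable is jointly continuous.

\section{Order isomorphisms of spaces of differentiable functions on manifolds}\label{sec3}

This section is devoted to the solution of problems (I) and (II).

\begin{thm}\label{smooth}
Let $X$ be a $C^p$ manifold and $Y$ a $C^q$ manifold, where $1\le p,q\le\omega$. Let $T:C^p(X)\to C^q(Y)$ be an order isomorphism with associated homeomorphism $h$.
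\begin{enumerate}
\item We have $p=q$, the map $f\mapsto f\circ h^{-1}$ is an algebra isomorphism of $C^p(X)$ onto $C^p(Y)$, and \eqref{rep} holds with an admissible $\Phi$.
\item If $X$ is finite dimensional or $p=\infty$, then $h$ is a $C^p$ diffeomorphism. In the remaining cases, $h$ and $h^{-1}$ are of class $C^{p-1}$.
\end{enumerate}
The same statements hold for the spaces $C^p_b(X)$ and $C^q_b(Y)$.
\end{thm}

In the proof, $A(X)$ and $A(Y)$ denote the domain and the range of $T$. The first step is known for finite dimensional manifolds \cite{CC1} and for open sets in Banach spaces \cite{LT}, apart from the analytic case.

\begin{prop}\label{pointwise}
Formula \eqref{rep} holds with an admissible $\Phi$.
\end{prop}

\begin{proof}
We verify \eqref{equal}. Suppose that $f(x)=g(x)$ and $y=h(x)$. Choose a $C^p$ curve $\gamma$ with $\gamma(0)=x$ and a function $e\in A(X)$ such that $e(x)=0$ and
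\[(e\circ\gamma)'(0)>|((g-f)\circ\gamma)'(0)|.\]
Put $k=f+e$. For small $s>0$, we have $k>g$ at $\gamma(s)$ and $k<f$ at $\gamma(-s)$. Applying \eqref{assoc} at these points and letting $s\to0$ gives $Tg(y)\le Tk(y)\le Tf(y)$. Interchanging $f$ and $g$ gives equality. The converse is the same statement for $T^{-1}$.
\end{proof}

A number $t$ is a {\em point of increase} of a nondecreasing function $\vp$ if $\vp(t-\ep)<\vp(t+\ep)$ for all $\ep>0$.

\begin{lem}\label{identity}
Let $\vp:\R\to\R$ be nondecreasing, $\lambda\in\R$ and $\rho\in C^\infty_c(\R^2)$. Then
\[
\iint\vp(a+b\lambda)\,\partial_b\rho(a,b)\,da\,db=\lambda\iint\vp(a+b\lambda)\,\partial_a\rho(a,b)\,da\,db.
\]
If $\rho\ge0$, $\rho(a_0,b_0)>0$, and $a_0+b_0\lambda$ is a point of increase of $\vp$, then the integral on the right is not zero.
\end{lem}

\begin{proof}
Substitute $t=a+b\lambda$. The difference of the two sides becomes
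\[\int\vp(t)\int\frac{d}{db}\bigl[\rho(t-b\lambda,b)\bigr]\,db\,dt=0.\]
With $R(t)=\int\rho(t-b\lambda,b)\,db$, the integral on the right is $\int\vp R'\,dt=-\int R\,d\vp$. Under the additional assumptions, $R\ge0$ and $R$ is positive near a point in the support of the measure $d\vp$.
\end{proof}

\begin{lem}\label{integrate}
Let $V$ be an open set in a Banach space $E$ and let $y_0\in V$. Suppose that $q$ is finite, or that $q=\omega$ and $\dim E<\infty$. Let $(g_s)_{s\in\R^2}$ be a family in $C^q(V)$ such that $s\mapsto g_s(y)$ is continuous for each $y\in V$. Then there are an open square $Q\subseteq\R^2$ and a neighborhood $U$ of $y_0$ such that $y\mapsto\int g_s(y)\sigma(s)\,ds$ is of class $C^q$ on $U$ for every $\sigma\in C_c(Q)$.
\end{lem}

\begin{proof}
For each $m$ such that $B(y_0,1/m)\subseteq V$, let $F_m$ be the set of all $s$ for which
\begin{equation}\label{bounds}
\|D^jg_s(y)\|\le m^{j+1}j!\quad\text{for all }y\in B(y_0,1/m)\text{ and all integers }0\le j\le q.
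\end{equation}
These sets cover $\R^2$. Write $\Delta_\xi g(y)=g(y+\xi)-g(y)$. If $g$ is of class $C^j$ on a ball, then $\|D^jg\|\le C$ on the ball if and only if
\[|\Delta_{\xi_1}\cdots\Delta_{\xi_j}g(y)|\le C\|\xi_1\|\cdots\|\xi_j\|\]
whenever all the points involved lie in the ball. Hence each $F_m$ is closed. By Baire's theorem, some $F_m$ contains an open square $Q$. Put $U=B(y_0,1/m)$.

For $\sigma\in C_c(Q)$, $y\in U$ and an integer $j\le q$, define a bounded $j$-linear form by
\[G_j(y)(\xi)=\int D^jg_s(y)(\xi)\,\sigma(s)\,ds,\qquad\xi\in E^j.\]
The integrand is bounded, and it is Borel because it is a pointwise limit of difference quotients. Let $j<q$. Take any sequence of nonzero vectors $\eta_n\to0$ and any sequence of $j$-tuples $\xi^n$ of unit vectors. The numbers
\[\|\eta_n\|^{-1}\bigl[D^jg_s(y+\eta_n)(\xi^n)-D^jg_s(y)(\xi^n)-D^{j+1}g_s(y)(\eta_n,\xi^n)\bigr]\]
tend to $0$ for each $s$. They are bounded uniformly in $s\in Q$ and large $n$, by \eqref{bounds} and the mean value inequality. So their integrals against $\sigma$ tend to $0$. Since the sequences were arbitrary, $G_j$ is Fr\'echet differentiable with derivative $G_{j+1}$. If $q$ is finite, the same argument applied to $D^qg_s(y+\eta_n)(\xi^n)-D^qg_s(y)(\xi^n)$ shows that $G_q$ is norm continuous. If $q=\omega$, the bounds $\|G_j\|\le\|\sigma\|_1m^{j+1}j!$ show that $G_0$ is analytic.
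\end{proof}

\begin{prop}\label{into}
If $u\in A(X)$, then $u\circ h^{-1}\in A(Y)$.
\end{prop}

\begin{proof}
It is enough to show that $u\circ h^{-1}$ is of class $C^q$ near a given $y_0\in Y$. If $q=\infty$, we carry out the argument for each finite order in place of $q$. By Proposition \ref{pointwise},
\[T(a+bu)(y)=\Phi\bigl(y,a+b\,u(h^{-1}(y))\bigr),\]
which is continuous in $(a,b)$. Apply Lemma \ref{integrate} to this family in a chart at $y_0$, and choose a nonzero $\rho\ge0$ in $C^\infty_c(Q)$. The functions
\[w_1=\iint T(a+bu)\,\partial_a\rho\,da\,db,\qquad w_2=\iint T(a+bu)\,\partial_b\rho\,da\,db\]
are of class $C^q$ near $y_0$. Lemma \ref{identity}, with $\vp=\Phi(y,\cdot)$ and $\lambda=u(h^{-1}(y))$, shows that $w_1$ has no zeros and that $u\circ h^{-1}=w_2/w_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Proposition \ref{into} for $T$ and $T^{-1}$, the map $f\mapsto f\circ h^{-1}$ is an algebra isomorphism of $A(X)$ onto $A(Y)$. Suppose that $p<q$, and choose $\theta\in C^p_b(\R)$ that is not of class $C^q$ on any neighborhood of $0$. Since $A(X)$ is stable under $f\mapsto\theta\circ f$, so is $A(Y)$. Take $g\in A(Y)$ and a $C^q$ curve $\gamma$ in $Y$ with $g(\gamma(0))=0$ and $(g\circ\gamma)'(0)\ne0$. Then $\theta\circ g\circ\gamma$ is of class $C^q$, and $g\circ\gamma$ has a local $C^q$ inverse. This contradicts the choice of $\theta$. By symmetry, $p=q$, and (a) is proved.

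Expressed in charts, $h$ is a map from an open set into the model space $F$ of $Y$, and $\ell\circ h$ is of class $C^p$ for every $\ell\in F^*$. (If $p=\omega$, use the charts described in \S\ref{sec2}.) If $X$ is finite dimensional, then $F$ is locally compact and so finite dimensional; hence $h$ is of class $C^p$. In general, a map from an open subset of a Banach space into a Banach space is of class $C^{k-1}$ if its compositions with all bounded linear functionals are of class $C^k$, $1\le k<\infty$ \cite{GL}. The same reasoning applies to $h^{-1}$, and (b) follows.
\end{proof}

Guti\'errez and Llavona \cite{GL} showed that the continuous homomorphisms between algebras of $C^p$ functions correspond to maps that are of class $C^p$ in the weak sense just used. This suggests the following example, which completes the answer to problem (I).

\medskip
\noindent{\bf Example.} Let $p$ be finite and let $E$ be an infinite dimensional Banach space with a $C^p$ bump function. There is a linear order automorphism of $C^p(E)$ whose associated homeomorphism is not $p$ times differentiable.

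Write $E=\R\oplus F$. Since $E$ has a $C^1$ bump function, its separable subspaces have separable duals \cite[Theorem II.5.3]{DGZ}. So $F$ contains a weakly null sequence $(e_n)$ of unit vectors. Fix a nonzero $\beta\in C^\infty_c(\R)$ supported in $(1,2)$, and put
\[\gamma(t)=\sum_{n\ge1}2^{-np}\beta(2^nt)e_n,\qquad h(t,z)=(t,z+\gamma(t)).\]
The curve $\gamma$ is smooth away from $0$, and $\|\gamma^{(j)}(t)\|=O(|t|^{p-j})$. Thus $\gamma$ is of class $C^{p-1}$, while $\gamma^{(p)}(t)$ is bounded and tends weakly to $0$ as $t\to0$. Since $\gamma(t)/t^p$ has no norm limit, $h$ is not $p$ times differentiable at $0$.

Let $f\in C^p(E)$. Then $f\circ h$ is of class $C^{p-1}$, and of class $C^p$ off the hyperplane $t=0$. In the chain rule for $D^p(f\circ h)$, the only term that involves $\gamma^{(p)}$ is a fixed multilinear form multiplied by the scalar $Df(h(t,z))(0,\gamma^{(p)}(t))$. This scalar tends to $0$ at each point of the hyperplane, and the other terms are continuous on $E$. So $D^p(f\circ h)$ extends continuously across the hyperplane, and $f\circ h\in C^p(E)$. The inverse of $h$ is obtained by replacing $\gamma$ with $-\gamma$. Hence $Tf=f\circ h^{-1}$ is the required automorphism.

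\section{Order isomorphisms of Banach function algebras}\label{sec4}

We now turn to algebras defined by global conditions. Let $X$ be a first countable completely regular Hausdorff space. A {\em Fatou seminorm} on $C_b(X)$ is a seminorm $P$, allowed to take the value $\infty$, such that $P(f)\le\liminf P(f_n)$ whenever a uniformly bounded sequence $(f_n)$ in $C_b(X)$ converges pointwise to $f\in C_b(X)$.

\begin{Def}\label{fatou}
A subalgebra $A(X)$ of $C_b(X)$ is a {\em Fatou algebra} if
\begin{enumerate}
\item it contains the constants, and its members generate the topology of $X$;
\item $1/f\in A(X)$ whenever $f\in A(X)$ and $f\ge1$;
\item there are Fatou seminorms $P_0\ge P_1\ge P_2\ge\cdots$, with $P_0\ge\|\cdot\|_\infty$, such that
\[A(X)=\{f\in C_b(X):P_0(f)<\infty\text{ and }P_n(f)\to0\}.\]
\end{enumerate}
\end{Def}

Often $P_n=0$ for $n\ge1$. The additional seminorms serve to include spaces such as $C^1[0,1]$, whose unit ball is not uniformly closed. Examples are listed in \S\ref{sec5}. The Fatou property implies that $A(X)$ is a Banach space under $P_0$, and multiplication is continuous by the closed graph theorem.

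As in \cite{LL}, let $\cA X$ be the compactification obtained by taking the closure of the canonical image of $X$ in $\R^{A(X)}$, and write $\hat f$ for the extension of $f\in A(X)$ to $\cA X$. The extensions form a uniformly dense subalgebra of $C(\cA X)$ in which every strictly positive function is invertible. Since $X$ is dense in the regular space $\cA X$, each point of $X$ has a countable neighborhood base in $\cA X$.

\begin{thm}\label{banach}
Let $A(X)$ and $A(Y)$ be Fatou algebras and let $T:A(X)\to A(Y)$ be an order isomorphism. There is a homeomorphism $h:\cA X\to\cA Y$ such that $Jf=(\hat f\circ h^{-1})|_Y$ defines an algebra isomorphism of $A(X)$ onto $A(Y)$. Moreover, there is an admissible $\Phi:Y\times\R\to\R$ such that
\[Tf(y)=\Phi(y,Jf(y))\quad\text{for all }f\in A(X)\text{ and }y\in Y.\]
\end{thm}

To obtain a global conclusion we need a denominator that does not vanish at a prescribed point of $\cA Y$. At such a point \eqref{equal} may fail. For example, $Tf(n)=f(n)^{2n+1}$ for $|f(n)|\le1$, and $Tf(n)=f(n)$ otherwise, defines an order automorphism of $\ell_\infty$ that sends the constant $1/2$ to a null sequence. So $t\mapsto Tt(y)$ may be constant on the very interval that Baire's theorem provides. Most of the proof, which occupies the rest of the section, deals with this difficulty.

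Apply Proposition \ref{homeo} to the algebras of extensions, and use $h$ to identify $\cA X$ and $\cA Y$ with one compact space $K$. We then have uniformly dense subalgebras $A$ and $B$ of $C(K)$, with complete norms $\|\cdot\|_A$ and $\|\cdot\|_B$, and an order isomorphism $T:A\to B$ such that
\begin{equation}\label{sign}
(f-g)(Tf-Tg)\ge0\quad\text{for all }f,g\in A.
\end{equation}
Our main task is to show that $A=B$.

\begin{prop}\label{local}
Let $U\subseteq K$ be open and let $f,g\in A$. Then $f\le g$ on $U$ if and only if $Tf\le Tg$ on $U$.
\end{prop}

\begin{proof}
Suppose that $f\le g$ on $U$ but $Tf(x)>Tg(x)$ for some $x\in U$. By Urysohn's lemma and the density of $B$, there is $k\in B$ with $k\le Tf$, $k(x)>Tg(x)$, and $k<Tg$ outside $U$. Then $T^{-1}k\le f\le g$ on $U$, and $T^{-1}k\le g$ outside $U$ by \eqref{sign}. Hence $k\le Tg$, which is false at $x$. The same argument applies to $T^{-1}$.
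\end{proof}

Say that a nonnegative $z\in A$ {\em cuts $A$ at $x$} if every $f\in A$ satisfies either $f\le z$ near $x$ or $f\ge0$ near $x$. This property passes to positive multiples of $z$, and it is automatic when $z(x)>0$. If $f\le g$, then $g-f$ cuts $A$ at $x$ exactly when every $k\in A$ satisfies $k\le g$ near $x$ or $k\ge f$ near $x$. With the same definition for $B$, Proposition \ref{local} gives, for $f\le g$,
\begin{equation}\label{cut}
g-f\text{ cuts }A\text{ at }x\iff Tg-Tf\text{ cuts }B\text{ at }x.
\end{equation}

We now rescale $T$. Fix any nondegenerate interval $I\subseteq\R$. The sets $\{c\in I:\|T^{-1}c\|_A\le n\}$ cover $I$, so one of them is dense in an interval $[c_0,c_1]\subseteq I$, $c_0<c_1$, and contains its endpoints. Put
\begin{equation}\label{defv}
v=T^{-1}c_1-T^{-1}c_0.
\end{equation}
Until the end of Proposition \ref{positive}, we replace $T$ by the map
\[f\mapsto\frac{T(f+T^{-1}c_0)-c_0}{c_1-c_0}.\]
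Then $T0=0$, $Tv=1$, and $\|T^{-1}c\|_A$ is bounded for $c$ in a dense subset $D$ of $[0,1]$ that contains $0$ and $1$. By Proposition \ref{local}, the set $\{v>0\}$ is dense in $K$. By \eqref{cut}, $v$ cuts $A$ at every point. Define
\[A'=\{k\in C(K):kv\in A\},\qquad\|k\|'=\|kv\|_A+\|k\|_\infty.\]
This is a Banach space that contains $A$. Define $S:A'\to B$ by $Sk=T(kv)$, and put $\vp_x(t)=St(x)$ for $x\in K$ and $t\in\R$. Each $\vp_x$ is nondecreasing, with $\vp_x(0)=0$ and $\vp_x(1)=1$. Proposition \ref{local} shows that
\begin{equation}\label{sandwich}
\vp_x(t)\le Sk(x)\le\vp_x(t')\quad\text{whenever }t<k(x)<t'.
\end{equation}

Suppose that $f\in A$ and $0\le f\le v$. Then $f/v$, defined on $\{v>0\}$, has a limit at every $x\in K$. Otherwise there would be $s<s'$ such that neither $f\le s'v$ nor $f\ge sv$ holds near $x$, although $(s'-s)v$ cuts $A$ at $x$. So $f/v$ extends to a function in $A'$. In particular, for $0\le c\le1$ there is $k_c\in A'$ with
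\[Sk_c=c,\qquad 0=k_0\le k_c\le k_1=1.\]
The functions $k_c$ increase with $c$, and $\{k_c:c\in D\}$ is bounded in $A'$.

\begin{lem}\label{ub}
Let $x\in K$ have a countable neighborhood base and let $0\le z\in C(K)$. Let $E$ be a Banach space continuously embedded in $C(K)$, with a dense subspace $E_0$. Suppose that each $f\in E$ satisfies $f\le z$ near $x$ or $f\ge0$ near $x$. Then there are $f_0\in E_0$, a constant $C$ and an open neighborhood $U$ of $x$ such that
\[|f|\le C\|f\|_E\,(z-f_0)\quad\text{on }U,\text{ for all }f\in E.\]
\end{lem}

\begin{proof}
Let $(U_n)$ be a base of open neighborhoods of $x$. The closed sets $\{f\in E:f\le z\text{ on }U_n\}$ and their negatives cover $E$. So one of these sets contains a closed ball of radius $r>0$ with center $f_0\in E_0$. Apply this to $f_0\pm rf/\|f\|_E$.
\end{proof}

\begin{prop}\label{dichotomy}
Let $y\in Y$. Either $\vp_y$ is continuous and strictly increasing, or the unit balls of $A'$ and $B$ are both equicontinuous at $y$.
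\end{prop}

\begin{proof}
Consider the following two statements.
\begin{itemize}
\item[(i)] Some $w$ with $w(y)=0$ cuts $B$ at $y$.
\item[(ii)] Some $z$ cuts $A$ at $y$ and satisfies $z\le\ep v$ near $y$ for every $\ep>0$.
\end{itemize}
If $\vp_y(t)=\vp_y(t')$ for some $t<t'$, then (i) holds with $w=St'-St$, by \eqref{cut}. If $\vp_y$ has a jump at $t$, choose $\vp_y(t-)<c<c'<\vp_y(t+)$. For each $\ep>0$, Proposition \ref{local} gives
\[(t-\ep)v\le T^{-1}c\le T^{-1}c'\le(t+\ep)v\quad\text{near }y.\]
Thus (ii) holds with $z=T^{-1}c'-T^{-1}c$.

Next, (i) and (ii) are equivalent. Given $w$, choose a point $c\in(0,1)$ at which the monotone function $c\mapsto k_c(y)$ is continuous, and put $z=T^{-1}(c+w)-T^{-1}c$. It cuts $A$ at $y$. For $c<c'\le1$, we have $c+w\le c'$ near $y$, and so $z\le(k_{c'}-k_c)v$ near $y$. This gives (ii). Given $z$, choose a point $t$ at which $\vp_y$ is continuous, and put $w=T(tv+z)-T(tv)$. It cuts $B$ at $y$, and $w(y)\le\vp_y(t+\ep)-\vp_y(t)$ for every $\ep>0$. This gives (i).

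So if the first alternative fails, both (i) and (ii) hold. Apply Lemma \ref{ub} to $w$ and the space $\{g\in B:g(y)=0\}$. On a fixed neighborhood of $y$, all $g$ in this space satisfy $|g|\le C\|g\|_B(w-g_0)$, where $w-g_0$ is continuous and vanishes at $y$. Hence the unit ball of $B$ is equicontinuous at $y$. Now apply the lemma to $z$ and the space $\{kv:k\in A',\ k(y)=0\}$, normed by $\|k\|'$. On a fixed neighborhood of $y$, all these $k$ satisfy
\[|k|v\le C\|k\|'(z-lv),\]
where $l\in A'$ is fixed and $l(y)=0$. Given $\ep>0$, we have $z-lv\le\ep v$ on a smaller open neighborhood. Since $\{v>0\}$ is dense, $|k|\le C\ep\|k\|'$ there. Hence the unit ball of $A'$ is equicontinuous at $y$.
\end{proof}

\begin{prop}\label{converge}
Suppose that $(l_n)$ is bounded in $A'$, that $(Sl_n)$ is bounded in $B$, and that $l\in A'$. Then $l_n\to l$ pointwise on $Y$ if and only if $Sl_n\to Sl$ pointwise on $Y$.
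\end{prop}

\begin{proof}
Assume one of the two statements; we prove the other at a point $y\in Y$. If $\vp_y$ is continuous and strictly increasing, then $Sk(y)=\vp_y(k(y))$ for all $k\in A'$ by \eqref{sandwich}, and there is nothing more to prove. Otherwise both sequences are equicontinuous at $y$, by Proposition \ref{dichotomy}.

Suppose that $l_n\to l$ on $Y$ and $\limsup Sl_n(y)>Sl(y)$. After passing to a subsequence, there are $\delta>0$ and an open neighborhood $V$ of $y$ on which $Sl_n\ge Sl+\delta$ for all $n$. By Proposition \ref{local}, $l_nv\ge T^{-1}(Sl+\delta)$ on $V$. Since $Y$ is dense, $lv\ge T^{-1}(Sl+\delta)$ on $V$. Then $Sl\ge Sl+\delta$ on $V$, which is absurd.

Suppose that $Sl_n\to Sl$ on $Y$ and $\limsup l_n(y)>l(y)$. In the same way we may assume that $l_n\ge l+\delta$ on $V$. Then $Sl_n\ge S(l+\delta)$ on $V$, and so $Sl\ge S(l+\delta)$ on $V$. This gives $v=0$ on $V$, contrary to the density of $\{v>0\}$. Lower limits are treated by reversing the inequalities.
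\end{proof}

The next proposition supplies the nonvanishing denominator. The idea is that if $\vp_x$ has an interval of constancy, then the value of a function at $x$ can be changed at bounded cost while its values on $Y$ are hardly changed.

\begin{prop}\label{ball}
For every $x\in K$ there is $k_*\in A'$ such that $k_*(x)$ is a point of increase of $\vp_x$ and $S:A'\to B$ is bounded on a ball centered at $k_*$.
\end{prop}

\begin{proof}
Let $F_m=\{k\in A':\|Sk\|_B\le m\}$. If a sequence in $F_m$ is bounded in $A'$ and converges pointwise on $Y$ to $k\in A'$, then $k\in F_m$, by Proposition \ref{converge} and the Fatou property of $\|\cdot\|_B$. In particular, $F_m$ is closed. If $\vp_x$ is strictly increasing on $[0,1]$, the conclusion follows from Baire's theorem in the open set $\{k\in A':0<k(x)<1\}$.

Otherwise $\vp_x$ has a constant value $c\in[0,1]$ on an interval $[t_0,t_1]\subseteq[0,1]$, $t_0<t_1$. Choose sequences $(a_n)$ and $(b_n)$ in $D$ that converge to $c$, with $a_n<c<b_n$; if $c=0$ take $a_n=0$ instead, and if $c=1$ take $b_n=1$. By \eqref{sandwich}, $k_{a_n}(x)\le t_0$ and $k_{b_n}(x)\ge t_1$. By Proposition \ref{converge}, both $(k_{a_n})$ and $(k_{b_n})$ converge to $k_c$ pointwise on $Y$. Hence the functions
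\[e_n=\frac{k_{b_n}-k_{a_n}}{k_{b_n}(x)-k_{a_n}(x)}\]
are bounded in $A'$, satisfy $e_n(x)=1$, and tend to $0$ pointwise on $Y$.

Since $\vp_x$ is not constant, it has a point of increase $t_*$. Apply Baire's theorem in the closed hyperplane $H=\{k\in A':k(x)=t_*\}$. There are $k_*\in H$, $r>0$ and $m$ such that $F_m$ contains every $k\in H$ with $\|k-k_*\|'\le r$. Let $l\in A'$ satisfy $\|l\|'(1+\sup_n\|e_n\|')\le r$. Then
\[k_*+l-l(x)e_n\in F_m\quad\text{for all }n.\]
This sequence is bounded in $A'$ and converges to $k_*+l$ pointwise on $Y$. Therefore $k_*+l\in F_m$.
\end{proof}

\begin{prop}\label{same}
$A=A'=B$.
\end{prop}

\begin{proof}
Fix $u\in A'$ and $x_0\in K$. We first find $w\in B$ with $wu\in B$ and $w(x_0)\ne0$. Take $k_*$ from Proposition \ref{ball} for the point $x_0$. There is a closed square $Q$ centered at the origin such that the functions
\[g_s=S(k_*+a+bu),\qquad s=(a,b)\in Q,\]
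are bounded in $B$. By Proposition \ref{converge}, $s\mapsto g_s(y)$ is continuous for each $y\in Y$. For $\sigma\in C_c(\R^2)$ supported in $Q$, define
\[W_\sigma(x)=\iint\vp_x\bigl(k_*(x)+a+bu(x)\bigr)\sigma(a,b)\,da\,db,\qquad x\in K.\]
We claim that $W_\sigma\in B$.

To see that $W_\sigma$ is continuous, write $W_\sigma(x)=\int\vp_x(t)R_x(t)\,dt$, where
\[R_x(t)=\int\sigma\bigl(t-k_*(x)-bu(x),b\bigr)\,db.\]
The functions $R_x$ are supported in a fixed compact interval and depend continuously on $x$ in the uniform norm. On that interval, $\vp_x$ depends continuously on $x$ in the $L^1$ norm. Indeed, $\vp_x(t)$ is continuous in $x$ for each $t$, and a pointwise convergent net of nondecreasing functions converges in $L^1$, as one sees by comparing values on a fine finite partition. Thus $W_\sigma\in C(K)$.

Since $\vp_y$ has only countably many discontinuities, \eqref{sandwich} gives $W_\sigma(y)=\int_Qg_s(y)\sigma(s)\,ds$ for $y\in Y$. Let $(P_n)$ be the seminorms that define $A(Y)$, applied to restrictions to $Y$. For fixed $n$, the function $s\mapsto P_n(g_s)$ is bounded and lower semicontinuous. Divide $Q$ into $j^2$ congruent closed squares $Q_i$, and let $s_i$ minimize $P_n(g_s)$ on $Q_i$. As $j\to\infty$, the sums $\sum_ig_{s_i}\int_{Q_i}\sigma$ are uniformly bounded and converge to $W_\sigma$ pointwise on $Y$. The Fatou property gives
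\[P_n(W_\sigma)\le\int_QP_n(g_s)|\sigma(s)|\,ds.\]
The right side is finite for $n=0$, and tends to $0$ as $n\to\infty$ by dominated convergence. This proves the claim.

Now take a smooth $\rho\ge0$ supported in $Q$ with $\rho(0,0)>0$, and put $w=W_{\partial_a\rho}$. By Lemma \ref{identity}, applied to $\vp_x(k_*(x)+\cdot\,)$ and $\lambda=u(x)$, we have $wu=W_{\partial_b\rho}\in B$ and $w(x_0)\ne0$.

By compactness, finitely many such functions $w_1,\dots,w_N$ have no common zero. Then $\sum w_i^2$ is invertible in $B$, and
\[u=\Bigl(\sum w_i^2\Bigr)^{-1}\sum w_i\,(w_iu)\in B.\]
Thus $A\subseteq A'\subseteq B$. The whole argument applied to $T^{-1}$, with $X$ in place of $Y$, gives $B\subseteq A$.
\end{proof}

\begin{prop}\label{positive}
If $x\in K$ has a countable neighborhood base, then $v(x)>0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{ub} with $z=v$, $E_0=vA$, and $E$ the closure of $vA$ in $A$. After dividing by $v$ on the dense set $\{v>0\}$, we obtain an open neighborhood $U$ of $x$ and a constant $C_1$ such that
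\[\sup_U|k|\le C_1\|kv\|_A\quad\text{for all }k\in A.\]
Since $A=A'$, the open mapping theorem also gives $\|k\|_A\le C_2(\|kv\|_A+\|k\|_\infty)$.

Suppose that $v(x)=0$. Choose a strictly positive $e\in A$ with $e(x)<1$ and $e>1$ outside $U$. For $\ep>0$, put $k=1/(v+\ep e)\in A$. Then $k(x)>1/\ep$, while $k<1/\ep$ outside $U$. So $\|k\|_\infty=\sup_U|k|$, and with constants independent of $\ep$,
\[\|k\|_A\le C_3\|kv\|_A=C_3\|1-\ep ek\|_A\le C_4(1+\ep\|k\|_A).\]
For $\ep<1/(2C_4)$ this yields $1/\ep<\|k\|_A\le2C_4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{banach}]
The assertion about $J$ is Proposition \ref{same}. Return to the original map $T$, and let $x\in K$ have a countable neighborhood base. Since the interval $I$ was arbitrary, \eqref{defv} and Proposition \ref{positive} show that $c\mapsto T^{-1}c(x)$ is strictly increasing. If $Tf(x)<Tg(x)$, choose $Tf(x)<c<c'<Tg(x)$. By \eqref{sign},
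\[f(x)\le T^{-1}c(x)<T^{-1}c'(x)\le g(x).\]
The same argument for $T^{-1}$ gives the converse implication. Thus \eqref{equal} holds at every point of $Y$, and the remark at the end of \S\ref{sec2} completes the proof.
\end{proof}

\section{Applications and examples}\label{sec5}

Condition (c) of Definition \ref{fatou} is usually easy to check. On compact metrizable spaces there is a criterion in terms of the norm alone.

\begin{cor}\label{compact}
Let $X$ be compact and metrizable. Let $A(X)$ be a subalgebra of $C(X)$ that contains the constants, separates points, and contains the reciprocal of each of its strictly positive members. Suppose that $A(X)$ is complete under a norm $\|\cdot\|\ge\|\cdot\|_\infty$, and that either
\begin{enumerate}
\item its closed unit ball is uniformly closed in $C(X)$, or
\item it is separable, and its closed unit ball is relatively closed in $A(X)$ for the uniform norm.
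\end{enumerate}
Let $A(Y)$ satisfy the same hypotheses. Then every order isomorphism $T:A(X)\to A(Y)$ has the form \eqref{rep}, where $\Phi$ is admissible and $h:X\to Y$ is a homeomorphism with $A(Y)=\{f\circ h^{-1}:f\in A(X)\}$.
\end{cor}

\begin{proof}
Since $\cA X=X$, it suffices to show that $A(X)$ is a Fatou algebra. A bounded pointwise convergent sequence in $C(X)$ converges weakly. So the Minkowski functional of a closed absolutely convex subset of $C(X)$ is a Fatou seminorm. Let $M$ be the uniform closure of the unit ball of $A(X)$, and let $P_0$ be its Minkowski functional. In case (a), take $P_n=0$ for $n\ge1$. In case (b), choose increasing finite dimensional subspaces $V_n$ with dense union in $A(X)$, and let $P_n$ be the Minkowski functional of the closed set $M+V_n$. Then $P_n(f)=\inf_{g\in V_n}P_0(f-g)$. As $P_0$ agrees with the complete norm on $A(X)$, we have $P_n(f)\to0$ if and only if $f\in A(X)$.
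\end{proof}

Corollary \ref{compact} covers the algebras $C^p(X)$, $C^{p,\al}(X)$ and $W^{p,r}(X)\cap C(X)$ on a compact smooth manifold, with or without boundary, where $p$ is finite, $0<\al\le1$ and $1\le r<\infty$. It also covers the absolutely continuous functions and the continuous functions of bounded variation on $[0,1]$.

On any metric space $(X,d)$, the bounded Lipschitz functions form a Fatou algebra, with $P_0(f)=\|f\|_\infty+\Lip(f)$ and $P_n=0$ for $n\ge1$. So do the bounded little Lipschitz functions, if they generate the topology; here $P_n(f)$ is the supremum of $|f(x)-f(x')|/d(x,x')$ over $0<d(x,x')<1/n$. For the bounded uniformly continuous functions, take $P_0(f)=2\|f\|_\infty$ and let $P_n(f)$ be the supremum of $|f(x)-f(x')|$ over the same pairs. Thus Theorem \ref{banach} treats by one argument these three algebras, whose order isomorphisms were analyzed in \cite{CC2,CC3,LT}.

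We record two geometric consequences. The {\em Royden algebra} $M(\Omega)$ of a domain $\Omega\subseteq\R^n$, $n\ge2$, consists of the bounded continuous functions whose distributional gradient is in $L^n(\Omega)$. For a compact abelian group $G$, let $A_\R(G)$ be the algebra of real continuous functions with absolutely convergent Fourier series.

\begin{cor}\label{geometric}
\begin{enumerate}
\item Two domains in $\R^n$, $n\ge2$, are quasiconformally equivalent if and only if their Royden algebras are isomorphic as ordered sets.
\item Let $G$ and $H$ be compact connected metrizable abelian groups. The homeomorphism associated with any order isomorphism from $A_\R(G)$ onto $A_\R(H)$ is a group isomorphism followed by a translation.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By weak compactness in $L^n$, $P_0(f)=\|f\|_\infty+\|\nabla f\|_n$ is a Fatou seminorm, and so $M(\Omega)$ is a Fatou algebra. Theorem \ref{banach} turns an order isomorphism into an algebra isomorphism, which is continuous by the closed graph theorem. Lewis \cite{L} proved that two domains are quasiconformally equivalent if and only if their Royden algebras are isomorphic as Banach algebras, and that every such isomorphism is given by composition with a quasiconformal map. This gives both implications.

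(b) The algebra $A_\R(G)$ is closed under inversion by Wiener's lemma, and its unit ball is uniformly closed by Fatou's lemma for series. By Corollary \ref{compact}, composition with $h$ is an isomorphism of the Fourier algebras. By Cohen's theorem \cite[Theorem 4.1.3]{R}, a map that induces a homomorphism of Fourier algebras is piecewise affine, with pieces in the ring generated by the open cosets. Since $G$ is connected, $h$ is affine.
\end{proof}

The remaining examples concern the limits of Theorems \ref{smooth} and \ref{banach}.

\medskip
\noindent{\bf Example.} In Theorem \ref{smooth}, the function $\Phi$ need not be differentiable, even when $p=\infty$.

Take a nonzero smooth $\beta$ supported in $(1,2)$ with $0\le\beta\le1$ and $|\beta'|\le1/2$, and put
\[\Phi(x,t)=t+\sum_{n\ge1}2^{-n}\beta(4^nx)\beta(2^nt).\]
The map $(x,t)\mapsto(x,\Phi(x,t))$ acts on each of the disjoint rectangles $(4^{-n},2\cdot4^{-n})\times(2^{-n},2\cdot2^{-n})$ as a compactly supported diffeomorphism, and is the identity elsewhere. The graph of a $C^1$ function meets only finitely many of the rectangles. Hence $Tf(x)=\Phi(x,f(x))$ is an order automorphism of $C^p(\R)$ for $1\le p\le\infty$. If $\beta(s)\ne0$, the values of $\Phi$ on the axes and at the points $(4^{-n}s,2^{-n}s)$ show that $\Phi$ is not differentiable at the origin. Moreover, the derivatives of the functions $T(2^{-n}s)$ are not uniformly bounded near $0$. So the bounds \eqref{bounds} cannot be expected on an arbitrary square.

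\medskip
\noindent{\bf Example.} The representation \eqref{rep} fails for the Fr\'echet algebra $C^\infty[0,1]$, although by Corollary \ref{compact} it holds for $C^p[0,1]$ whenever $p$ is finite.

For $0<x\le1$, let $\Phi(x,\cdot)$ be the increasing homeomorphism of $\R$ given, for $n\in\Z$ and $|s|<\pi/2$, by the compatible formulas
\begin{align*}
\Phi(x,n\pi+s)&=n\pi+\arctan(x\tan s),\\
\Phi(x,n\pi+\tfrac\pi2+s)&=n\pi+\tfrac\pi2+\arctan(x^{-1}\tan s).
\end{align*}
If $f\in C^\infty[0,1]$, then $\Phi(x,f(x))$ extends to a function $Tf\in C^\infty[0,1]$. To see this near $0$, use the second formula if $f(0)\in\frac\pi2+\pi\Z$, and the first otherwise. The inverse of $\Phi(x,\cdot)$ is $t\mapsto\Phi(x,t+\frac\pi2)-\frac\pi2$, so $T$ is an order automorphism. Its associated homeomorphism is the identity. The functions $\frac\pi2$ and $\frac\pi2+x$ agree at $0$, but their images take the values $\frac\pi2$ and $\frac{3\pi}4$ there.

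\medskip
\noindent{\bf Example.} Order isomorphic function algebras need not be isomorphic if they lack a unit or contain unbounded functions.

The coordinatewise map $t\mapsto t|t|$ is an order isomorphism from $\ell_2$ onto $\ell_1$. An algebra isomorphism between these spaces would permute the minimal idempotents, and hence the coordinates, which is impossible. Next, let $A$ be the algebra of continuous functions of polynomial growth on $\R$, and let $B$ consist of the continuous $g$ with $\log(1+|g|)\in A$. The map $f\mapsto\sinh f$ is an order isomorphism from $A$ onto $B$. Every element of $A$ lies below a power of $2+x^2$, whereas no element of $B$ has powers that dominate all of $B$. In both algebras the nonnegative functions are the squares. So the algebras are not isomorphic.

\medskip
We do not know whether Corollary \ref{compact} remains true when neither (a) nor (b) is assumed.

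\end{document}
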